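\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\Var{\operatorname{Var}}
\def\Bias{\operatorname{Bias}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sinc{\operatorname{sinc}}
\def\Rb{\mathbb R}
\def\Cb{\mathbb C}
\def\Nc{\mathcal N}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\ol{\overline}

\title{On the sharp bias-variance trade-off for sparse normal means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimators of a sparse vector reduce their variance by shrinkage and pay for this with bias. We determine the optimal trade-off in the Gaussian sequence model with $n$ coordinates and any sparsity $s=o(n)$. If the worst-case squared bias is at most $\gamma s\log(n/s)$, then the smallest possible worst-case variance is $n(s/n)^{\Lambda(\gamma)+o(1)}$. The exponent $\Lambda$ does not depend on the growth of $s$ and is given by a linear integral equation. It has slope $\pi/4$ at zero and reaches the value one at $\gamma=2$. For every $\gamma<2$, soft thresholding is suboptimal by a power of $n/s$. As a consequence, every rate-optimal estimator has worst-case squared bias at least $(2-o(1))s\log(n/s)$ and worst-case variance at least $s$, and both constants are sharp. Derumigny and Schmidt-Hieber obtained bounds of these orders for $s\ll\sqrt n$ and left the range $s\gg\sqrt n$ open. The lower bounds also hold in sparse linear regression with an arbitrary standardized design. The proofs reduce the problem to an obstacle problem for subharmonic functions, which we solve by conformal mapping.
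\end{abstract}

\section{Introduction}

How much bias must an estimator accept in order to benefit from sparsity? Suppose that the mean of a standard Gaussian vector in $\Rb^n$ has at most $s$ non-zero entries. The observation itself is unbiased and has total variance $n$. For $s=o(n)$, soft thresholding attains the minimax risk $(2+o(1))s\log(n/s)$, see \cite{DJHS}, and almost all of its worst-case risk is squared bias. The minimax risk does not tell us whether another estimator could do equally well with less bias. Nor does it describe what is possible between these two extremes.

For linear functionals over convex parameter spaces, the trade-off was characterized in \cite{Low}. Derumigny and Schmidt-Hieber \cite{DSH} develop lower bounds that also apply to the non-convex set of sparse vectors. Their main theorem for this problem, Theorem 6.1, assumes $s\ll\sqrt n$. It states that a rate-optimal estimator has worst-case squared bias of order $s\log n$ and worst-case variance at least $s/2$. The extension to $s\gg\sqrt n$ is raised there as an open question. The underlying bounds also leave a polynomial gap. A squared bias of at most $s\tau^2$ is shown to force a variance of $ne^{-4\tau^2}$, up to a logarithmic factor and provided that $4\tau^2+1\le 0.99\log(n/s^2)$. Soft thresholding achieves roughly $s+ne^{-\tau^2/2}$. The authors remark that a Hellinger version of their argument could replace the constant $4$ by $1$.

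Among related work, \cite{Jung} uses reproducing kernels to find the smallest variance at a given sparse vector if the whole bias function is prescribed. \cite{Bellec} proves a phase transition for the Lasso at a tuning parameter close to the minimax threshold. \cite{Bickel} studies minimax estimation of one normal mean under a constraint on the risk at zero. These results do not address a constraint on the size of the worst-case bias over all estimators, and we know of no improvement of the bounds in \cite{DSH} for this problem.

In this article we close the gap and remove the restriction on $s$. For $\tau^2=\gamma\log(n/s)$ with $0<\gamma<2$, the correct constant in the exponent is neither $4$, nor $1$, nor $1/2$. It is a function $\Lambda(\gamma)/\gamma$ that moves from $\pi/4$ down to $1/2$ as $\gamma$ runs from $0$ to $2$. The main result, Theorem \ref{thm.main}, is non-asymptotic and covers all $n$, $s$ and $\gamma$. Inverting it gives the exact asymptotic constant of the smallest squared bias for any variance budget between $2s$ and $o(n)$.

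The proof has two parts. First, we reduce the problem to estimation of a single normal mean. This step combines Rao--Blackwellization and symmetrization, which are also used in \cite{DSH}, with a variant of the Bayes-minimax reduction of \cite{DJ}. Second, we regard the expectation of a univariate estimator as an entire function, so that its variance becomes a Fock space norm \cite{Bargmann}. The constraints on bias and variance then act as obstacles for a subharmonic function. Convex duality and complex analysis have been combined before to find optimal rates for functional estimation, see \cite{PW}. Our solution of the obstacle problem follows the classical treatment of free boundaries in seepage problems \cite{PK}, and the optimal estimator is built with H\"ormander's $\bar\partial$-method \cite{Hormander}.

Section \ref{sec.general} treats the univariate problem and defines $\Lambda$. Section \ref{sec.sparse} contains the results for the sequence model and for regression. In Section \ref{sec.discussion} we explain what changes at $s=\sqrt n$ and what remains open. The proofs are collected in the appendix.

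\medskip
\noindent
{\it Notation:} The letter $K$ stands for a positive absolute constant whose value may change from line to line. We write $z=x+iy$ for complex numbers and $U_x,U_y$ for partial derivatives. Integrals over $\Cb$ are with respect to Lebesgue measure. Estimators are required to have a finite expectation at every point of the parameter space. Their variance may be infinite, and they need not take sparse values.

\section{General bounds in the normal location model}
\label{sec.general}

\subsection{Mean functions and an obstacle problem}

In this section we observe $X\sim P_\mu=\Nc(\mu,1)$ with $\mu\in\Rb$. The mean function of an estimator $\delta=\delta(X)$ is $m(\mu):=E_\mu[\delta]$, and $\Bias_\mu(\delta):=m(\mu)-\mu$. The following facts are classical, compare \cite{Bargmann,Jung}.

\begin{lemma}\label{lem.fock}
If $\delta\in L^2(P_0)$, then $m$ extends to an entire function. For all $\mu\in\Rb$, the functionals $\delta\mapsto m^{(j)}(\mu)$ are continuous on $L^2(P_0)$ and
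\begin{align}
\Var_\mu(\delta)=\sum_{j\ge1}\frac{m^{(j)}(\mu)^2}{j!}\in[0,\infty].
\label{eq.series}
\end{align}
In particular,
\begin{align}
|m(z)-m(\mu)|^2&\le \Var_\mu(\delta)\big(e^{|z-\mu|^2}-1\big),\qquad z\in\Cb,\label{eq.growth}\\
\Var_\mu(\delta)&\le m'(\mu)^2+\frac1\pi\int_\Cb|m''(z)|^2e^{-|z-\mu|^2}.\label{eq.varub}
\end{align}
Conversely, let $m$ be entire and real on $\Rb$. If the right-hand side of \eqref{eq.varub} is finite for $\mu=0$, then $m$ is the mean function of some $\delta\in L^2(P_0)$.
\end{lemma}

For real $z$, \eqref{eq.growth} is the $\chi^2$-version of the change of expectation inequality in \cite[Lemma 2.1]{DSH}. We use it for complex $z$ as well. To motivate what follows, let $\delta$ be odd with bounded bias, $\Var_0(\delta)\le e^{-a}$ and $\sup_\mu\Var_\mu(\delta)\le e^{c^2}$. Up to logarithmic terms, the subharmonic function $\log|m|$ then lies below zero on the real axis and below
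\[
Q_0(z):=\frac{|z|^2-a}{2}\qquad\text{and}\qquad Q_1(z):=\frac{y^2+c^2}{2}
\]
in the plane. As long as $m(\mu)$ is close to zero, the bias is close to $-\mu$. We therefore look for the first point $b>0$ at which the largest subharmonic function below these three obstacles reaches zero.

The solution is expressed through a pair of integral equations with parameter $0<k\le1$,
\begin{align}
G_k(v)=\frac1\pi\int_0^k\frac{v\,H_k(w)}{1-v^2w^2}\,dw,\qquad
H_k(v)=1+\frac2\pi\int_0^k\frac{v^2w\,G_k(w)}{1-v^2w^2}\,dw,\qquad 0<v<1.
\label{eq.system}
\end{align}
For $k<1$, put
\begin{align}
t_k:=H_k(k),\qquad c_k:=G_k(k),\qquad b_k:=1-\frac2\pi\int_0^k\frac{G_k(w)}{w}\,dw,\qquad a_k:=\frac{t_k^2}{2}-c_k^2.
\label{eq.constants}
\end{align}

\begin{lemma}\label{lem.system}
The system \eqref{eq.system} has a unique solution with $G_k,H_k\in L^2(0,1)$, and fixed point iteration converges to it geometrically. Both functions are positive and increase with $k$. The constants \eqref{eq.constants} are continuous in $k\in(0,1)$ and satisfy $2^{-1/2}\le b_k<1<t_k$.
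\end{lemma}

We call $(a,b,c)$ a \emph{critical triple} if it equals $(r^2a_k,rb_k,rc_k)$ for some $r>0$ and $k\in(0,1)$.

\begin{prop}\label{prop.obstacle}
Let $(a,b,c)$ be a critical triple. Then $a>0$, and there is a continuous subharmonic function $U$ on $\Cb$, even in $x$ and in $y$, with the following properties.
\begin{itemize}
\item[(i)] $U\le M:=\min\{Q_0,\,Q_1,\,|y|(|x|+|y|)\}$.
\item[(ii)] On the real axis, $U(x)=0$ for $|x|\ge b$, $U(x)<0$ for $|x|<b$, and $U(x)\le-(b-x)^2/2$ for $b/\sqrt2\le x\le b$. In the plane, $U(z)\ge-b|z-b|$.
\item[(iii)] Let $u$ be subharmonic on $\Cb$ with $u\le Q_0$ everywhere, $u\le Q_1$ on $\{|x|\ge b\}$ and $u\le0$ on $\{|x|\ge b,\,y=0\}$. Then $u\le U$.
\end{itemize}
\end{prop}

\subsection{The exponent and matching bounds}

After normalizing to $a+c^2=1$, the critical triples trace out a curve.

\begin{prop}\label{prop.Lambda}
The relation
\begin{align}
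\Lambda\Big(\frac{2b_k^2}{t_k^2}\Big)=1-\frac{2c_k^2}{t_k^2},\qquad 0<k<1,
\label{eq.Lambda}
\end{align}
defines a continuous and strictly increasing function $\Lambda$ from $(0,2)$ onto $(0,1)$. The ratio $\Lambda(\gamma)/\gamma$ is non-increasing, and
\[
\Lambda(\gamma)\sim\frac\pi4\gamma\quad\text{as }\gamma\downarrow0,\qquad
1-\Lambda(\gamma)\sim\frac{\pi^2}{32}(2-\gamma)^2\quad\text{as }\gamma\uparrow2.
\]
In particular, $\gamma/2<\Lambda(\gamma)\le\pi\gamma/4$ for $0<\gamma<2$.
\end{prop}

We set $\Lambda(\gamma):=1$ for $\gamma\ge2$. A triple of positive numbers is then critical if and only if
\begin{align}
a=(a+c^2)\,\Lambda\Big(\frac{b^2}{a+c^2}\Big).
\label{eq.critical}
\end{align}
Thus any $a,c>0$ belong to exactly one critical triple, and this triple satisfies $b^2/2\le a\le b^2$. The next theorem shows that critical triples describe the univariate trade-off.

\begin{thm}\label{thm.univariate}
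There is an absolute constant $b_*$ such that the following holds for every critical triple with $b\ge b_*$.
\begin{itemize}
\item[(i)] If $\delta$ is odd, $\Var_0(\delta)\le e^{-a}$ and $\sup_\mu\Var_\mu(\delta)\le e^{c^2}$, then
\[
\sup_\mu|\Bias_\mu(\delta)|\ge b-\sqrt{2\log b}-3.
\]
\item[(ii)] There is an odd estimator $\delta$ with $\sup_\mu|\Bias_\mu(\delta)|\le b$,
\[
\Var_0(\delta)\le e^{-a+Kb\sqrt{\log b}}\qquad\text{and}\qquad\sup_\mu\Var_\mu(\delta)\le e^{c^2+Kb\sqrt{\log b}}.
\]
\end{itemize}
\end{thm}

In (ii) we construct the mean function rather than the estimator. It is a mixture of soft-thresholding functions with thresholds near $b$. The mixing density is an entire function whose growth is controlled by $U$.

\section{The bias-variance trade-off for sparse vectors}
\label{sec.sparse}

We now observe $X\sim\Nc(\theta,I_n)$, where $\theta$ lies in the set $\Theta(s)$ of vectors with at most $s$ non-zero entries. The worst-case squared bias and the worst-case variance of an estimator $\wh\theta$ are
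\[
B^2(\wh\theta):=\sup_{\theta\in\Theta(s)}\big\|E_\theta[\wh\theta]-\theta\big\|_2^2,\qquad
V(\wh\theta):=\sup_{\theta\in\Theta(s)}\sum_{i=1}^n\Var_\theta(\wh\theta_i).
\]
The optimal trade-off between them is described by
\[
V_{n,s}(\gamma):=\inf\big\{V(\wh\theta):B^2(\wh\theta)\le\gamma s\log(n/s)\big\}.
\]

\begin{thm}\label{thm.main}
Let $1\le s<n$ and $\gamma>0$, and put $A:=\Lambda(\gamma)\log(n/s)$. Then
\begin{align}
\Big|\log\frac{V_{n,s}(\gamma)}{n}+A\Big|\le K\sqrt{(1+A)\log(2+A)}.
\label{eq.main}
\end{align}
In particular, $V_{n,s}(\gamma)=n(s/n)^{\Lambda(\gamma)+o(1)}$ as $n/s\to\infty$, uniformly in $\gamma$. Moreover, $V_{n,s}(\gamma)\ge s$ for all $\gamma$, and $V_{n,s}(\gamma)\le s\{1+\log^{-3/2}(n/s)\}$ for $\gamma\ge2$.
\end{thm}

The upper bounds are attained by estimators that act coordinatewise. Under the same bias constraint with $\gamma<2$, the best soft-thresholding estimator has variance $n(s/n)^{\gamma/2+o(1)}$. Since $\Lambda(\gamma)>\gamma/2$, it loses a power of $n/s$.

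The remainder in \eqref{eq.main} is small compared with $A$ whenever $A$ is large, so the theorem remains informative for $\gamma\to0$. For instance, if $1\ll\tau^2\ll\log(n/s)$, then the smallest variance compatible with $B^2(\wh\theta)\le s\tau^2$ is
\[
n\exp\big(-(\pi/4+o(1))\tau^2\big).
\]
At the other end of the curve, we obtain the sharp form of Theorem 6.1 in \cite{DSH}.

\begin{cor}\label{cor.minimax}
Let $s=o(n)$. Suppose that $\sup_{\theta\in\Theta(s)}E_\theta[\|\wh\theta-\theta\|_2^2]$ is of the minimax order $s\log(n/s)$, or only that it is at most $s(n/s)^{o(1)}$. Then
\[
B^2(\wh\theta)\ge(2-o(1))\,s\log(n/s)\qquad\text{and}\qquad V(\wh\theta)\ge s.
\]
Soft thresholding at $\sqrt{2\log(n/s)}$ attains both bounds up to a factor $1+o(1)$.
\end{cor}

Thus the squared bias of a rate-optimal estimator is asymptotically at least the whole minimax risk, however large the constant in its own risk bound may be. The condition $s=o(n)$ cannot be weakened, because the unbiased estimator $X$ is rate-optimal for $s\asymp n$.

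If the variance is constrained instead of the bias, Theorem \ref{thm.main} yields an exact constant.

\begin{cor}\label{cor.bias}
Let $2s\le v$ and $v=o(n)$. Then
\[
\inf\big\{B^2(\wh\theta):V(\wh\theta)\le v\big\}=(1+o(1))\,\Lambda^{-1}\Big(\frac{\log(n/v)}{\log(n/s)}\Big)\,s\log(n/s).
\]
\end{cor}

\textit{Reduction to one coordinate:} The link to Section \ref{sec.general} is the following statement. We formulate it for observations $Y=W\theta+\eps$, where $\eps$ is a standard normal vector and $W$ is any known matrix with $n$ columns of unit length. The sequence model corresponds to $W=I_n$.

\begin{prop}\label{prop.reduction}
Suppose that $\wh\theta=\wh\theta(Y)$ satisfies $B^2(\wh\theta)\le B^2<\infty$ and $V(\wh\theta)\le V<\infty$. Then $V\ge s$. Moreover, for every $\omega>0$ there is an odd estimator $\delta$ in the normal location model with
\[
\Var_0(\delta)\le\frac{V}{n-s+1}\qquad\text{and}\qquad
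\sup_{\mu\in\Rb}\big\{\Bias_\mu(\delta)^2+\omega\Var_\mu(\delta)\big\}\le\frac{B^2+\omega V}{s}.
\]
\end{prop}

To prove it, we fix one coordinate and place $s-1$ random signals on the others. If the chosen coordinate carries a signal, it is one of $s$ exchangeable coordinates. If it does not, it is one of $n-s+1$. This accounts for the two denominators and needs no condition on $s$.

\medskip

\textit{Regression with an arbitrary design:} Since Proposition \ref{prop.reduction} allows any $W$, the lower bounds extend to linear regression. In the next statement, $n$ is the sample size and $p$ is the dimension.

\begin{thm}\label{thm.regression}
Let $Y=X\beta+\eps$ with $\eps\sim\Nc(0,I_n)$ and a deterministic $n\times p$ matrix $X$ satisfying $(X^\top X)_{ii}=n$ for all $i$. Let $1\le s<p$, $\gamma>0$ and $A:=\Lambda(\gamma)\log(p/s)$. If $B^2(\wh\beta)\le(\gamma s/n)\log(p/s)$, then
\[
V(\wh\beta)\ge\frac1n\max\Big\{s,\ p\exp\big(-A-K\sqrt{(1+A)\log(2+A)}\big)\Big\}.
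\]
\end{thm}

Theorem 6.7 in \cite{DSH} bounds the variance at $\beta=0$ and requires $s\le\sqrt p/2$ together with a mutual coherence of at most $1/(s^2\log(p/s^2))$. For the worst-case variance, neither condition is needed. By Theorem \ref{thm.main}, the exponent is attained for orthogonal designs.

\section{Discussion}
\label{sec.discussion}

\subsection{Worst-case variance and variance at the origin}

Theorem 6.1 in \cite{DSH} is deduced from a lower bound on the variance at $\theta=0$, their Theorem 6.3. Our results do not locate the large variance at the origin, and for large $s$ it need not be there. Consider
\[
\wh\theta=X\,\mathbf 1\big(\|X\|_2^2>n+2+r\big),\qquad r=2\sqrt{(n+2)\log n}+2\log n.
\]
Its total variance at zero is $nP(\chi^2_{n+2}>n+2+r)$, which is at most one by the tail bound in \cite[Lemma 1]{LM}. With $\lambda=\|\theta\|_2^2$, its bias is $-\theta\,P(\chi^2_{n+2}(\lambda)\le n+2+r)$. The squared bias is therefore at most $\lambda$, and by Chebyshev's inequality at most $8(n+2)/\lambda+16$ if $\lambda\ge2r$. Hence $B^2(\wh\theta)\lesssim\sqrt{n\log n}$. For $s\gg\sqrt{n\log n}$, a squared bias of order $o(s)$ is thus compatible with bounded variance at the origin. The variance at the origin has a transition near $s=\sqrt n$, whereas Theorem \ref{thm.main} shows that the worst-case variance has none.

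\subsection{Open questions}

We do not claim that the order of the remainder in \eqref{eq.main} is optimal. If $A$ stays bounded, for instance if $s\asymp n$, the theorem determines $V_{n,s}(\gamma)$ only up to a constant factor. The estimator in Theorem \ref{thm.univariate}(ii) comes from an existence theorem, and a simple formula with the same exponent would be useful. Finally, the sharp trade-off for the quadratic functional $\|\theta\|_2^2$, which is also studied in \cite{DSH}, is not covered by our reduction.

\appendix

\section{Proofs for Section \ref{sec.general}}

We use the extended maximum principle \cite[Theorem 3.6.9]{Ransford} in the following form. Let $u$ be subharmonic and bounded above on a plane domain whose boundary contains an arc. If $\limsup u\le0$ at all but finitely many boundary points, then $u\le0$. The point at infinity may be among the exceptions.

\subsection{Proofs of Lemmas \ref{lem.fock} and \ref{lem.system}}

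\begin{proof}[Proof of Lemma \ref{lem.fock}]
We have $m(z)=E_0[\delta(X)e^{zX-z^2/2}]$, and $z\mapsto e^{zX-z^2/2}$ is entire with values in $L^2(P_0)$. This gives analyticity and continuity. Let $\mathrm{He}_j$ be the Hermite polynomials, so that the functions $\mathrm{He}_j(X-\mu)/\sqrt{j!}$ form an orthonormal basis of $L^2(P_\mu)$. Since $m^{(j)}(\mu)=E_\mu[\delta\,\mathrm{He}_j(X-\mu)]$, Parseval's identity gives \eqref{eq.series} if the variance is finite.

Now let $m$ be any entire function that is real on $\Rb$ and for which the series in \eqref{eq.series} converges at $\mu$. Then $\sum_{j\ge0}m^{(j)}(\mu)\mathrm{He}_j(X-\mu)/j!$ belongs to $L^2(P_\mu)$ and has mean function $m$. By completeness of the normal location family, it is the only estimator with this mean function, up to null sets. Hence \eqref{eq.series} also holds if the variance is infinite.

Inequality \eqref{eq.growth} is the Cauchy--Schwarz inequality for the Taylor series at $\mu$. Integration in polar coordinates gives
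\[
\frac1\pi\int_\Cb|m''(z)|^2e^{-|z-\mu|^2}=\sum_{j\ge2}\frac{m^{(j)}(\mu)^2}{(j-2)!}.
\]
This proves \eqref{eq.varub} and, with the previous paragraph, the converse statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.system}]
Extend $H_k$ evenly and $G_k$ oddly to $(-1,1)$ and set $F_k:=H_k+\sqrt2\,G_k$. Separating even and odd parts shows that \eqref{eq.system} is equivalent to
\[
F_k=1+T_kF_k,\qquad T_kF(v):=\frac1{\pi\sqrt2}\int_{-k}^k\frac{F(w)}{1/v-w}\,dw.
\]
The Hilbert transform is an isometry of $L^2(\Rb)$, and $\int_{-1}^1f(1/v)^2\,dv\le\int_\Rb f^2$ for every $f$. Hence $T_k$ has norm at most $2^{-1/2}$ on $L^2(-1,1)$, and $F_k=\sum_{j\ge0}T_k^j1$ is the unique solution. As $T_k$ is strongly continuous in $k$, the map $k\mapsto F_k\in L^2$ is continuous on $(0,1]$. By \eqref{eq.system}, $H_k(v)$ and $G_k(v)/v$ are then jointly continuous for $k\in(0,1)$ and $v\in[0,1]$. This gives continuity of the constants.

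The kernels in \eqref{eq.system} are positive. Iterating from $(G,H)=(0,1)$ therefore shows that $G_k>0$ and $H_k>1$ on $(0,1)$, and that both increase with $k$. In particular, $b_k<1<t_k$.

For $k=1$ the solution is $F_1(v)=((1+v)/(1-v))^{1/4}$. Indeed, Cauchy's formula for a contour around $[-1,1]$ gives
\[
\Big(\frac{u+1}{u-1}\Big)^{1/4}-1=\frac{\sin(\pi/4)}{\pi}\int_{-1}^1\Big(\frac{1+w}{1-w}\Big)^{1/4}\frac{dw}{u-w},\qquad u\notin[-1,1].
\]
For $\sigma=\tan(2\alpha)$ with $0<\alpha<\pi/4$, the analytic continuation satisfies $F_1(i\sigma)=e^{i\alpha}$. Consequently,
\begin{align}
G_1(i\sigma)=\frac{i\sin\alpha}{\sqrt2},\qquad
H_1\Big(\frac1{i\sigma}\Big)=1-\frac2\pi\int_0^1\frac{wG_1(w)}{\sigma^2+w^2}\,dw=\cos\Big(\frac\pi4-\alpha\Big).
\label{eq.k1}
\end{align}
Letting $\sigma\downarrow0$ yields $1-\frac2\pi\int_0^1G_1(w)w^{-1}dw=2^{-1/2}$. By monotone convergence, $b_k\downarrow2^{-1/2}$ as $k\uparrow1$.
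\end{proof}

\subsection{Proof of Proposition \ref{prop.obstacle}}

The statement is invariant under the scaling $U\mapsto r^2U(\cdot/r)$. We therefore take $r=1$ and drop the index $k$, so that $a+c^2=t^2/2$.

\medskip
\textit{1. Two Cauchy integrals.} For $\Im\zeta>0$, let
\begin{align*}
g(\zeta)&:=\frac1{2\pi}\int_{-k}^k\frac{H(w)}{1/\zeta-w}\,dw,\\
p(\zeta)&:=1+\frac1\pi\int_{-k}^k\frac{G(w)}{\zeta-w}\,dw=1+\frac2\pi\int_0^k\frac{wG(w)}{\zeta^2-w^2}\,dw.
\end{align*}
These are the analytic continuations of $G(\zeta)$ and $H(1/\zeta)$. The densities $G$ and $H$ are analytic near $[-k,k]$. Hence $p$ and $g$ extend continuously to the closed half-plane, including $\infty$, apart from logarithmic singularities of $p$ at $\pm k$ and of $g$ at $\pm1/k$. More precisely,
\begin{align}
p(\zeta)=-\frac c\pi\log(\zeta-k)+O(1)\ \text{ near }k,\qquad
g(\zeta)=-\frac t{2\pi}\log(1/\zeta-k)+O(1)\ \text{ near }1/k.
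\label{eq.logs}
\end{align}
Furthermore $g(k)=c$, $p(1/k)=t$, $(p,g)(0)=(b,0)$ and $(p,g)(\infty)=(1,i/2)$. In the open first quadrant $S$ we have $\Im g>0$ and $\Im p<0$.

Define $Z:=p+ig$ and write $Z=x+iy$, that is,
\begin{align}
x=\Re p-\Im g,\qquad y=\Im p+\Re g.
\label{eq.xy}
\end{align}
By the Plemelj formulas and \eqref{eq.system}, the boundary values on $\partial S$ satisfy
\begin{align}
\begin{array}{lll}
\zeta\in i(0,\infty):& p\text{ real},\ g\text{ imaginary},& y=0;\\
\zeta\in(0,k):& g>0,\ \Im p=-g,& y=0;\\
\zeta\in(k,1/k):& p\text{ and }g\text{ real},& x=p,\ y=g;\\
\zeta\in(1/k,\infty):& p\text{ real},\ \Im g=p/2,\qquad& x=p/2,\ y=\Re g.
\end{array}
\label{eq.boundary}
\end{align}

\textit{2. The map $Z$ is conformal.} On $(k,\infty)$ we have $p'<0$, and $p$ decreases from $\infty$ to $1$. The images of the last two sides in \eqref{eq.boundary} thus form the graph of a real-analytic function $Y$ over $(t,\infty)$ and $(1/2,t/2)$. We call these two pieces the right and the left arc. By \eqref{eq.logs}, $Y$ tends to $+\infty$ at $t/2$ and at $t$. It tends to $0$ at $1/2$, and on $(t,\infty)$ it decreases to $c$. Put $Y:=\infty$ on $[t/2,t]$ and
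\[
D:=\{x+iy:\ x>1/2,\ 0<y<Y(x)\}.
\]

Run through $\partial S$ in the positive direction, starting at $i\infty$ and avoiding $k$ and $1/k$ by small semicircles. The image moves within the real axis from $1/2$ towards $+\infty$ and returns to $1/2$ along the right and the left arc. By \eqref{eq.logs}, the two semicircles are mapped far to the right and far up, respectively. Fix a point that lies neither on the real axis nor on an arc. For small semicircles, the winding number of the image around this point is $1$ if it lies in $D$, is $-1$ if $Y(x)<y<0$, and is $0$ otherwise.

By the argument principle, the winding number counts preimages in $S$. Hence $Y\ge0$, each point of $D$ has exactly one preimage, and the other points just considered have none. Every point of the real axis or of an arc is a limit of points of the latter kind. Since $Z(S)$ is open, it follows that $Z$ maps $S$ conformally onto $D$. In particular $D$ is connected. As $1/2=Z(\infty)$ belongs to $\ol D$, this forces $Y>0$.

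The positive harmonic function $\Im Z$ vanishes on the first two sides in \eqref{eq.boundary}. By Hopf's lemma and the Cauchy--Riemann equations, $Z$ is strictly increasing along these sides, and it maps them onto $(1/2,b)$ and $(b,\infty)$. So $Z$ is a continuous, injective and proper map from $(\ol S\cup\{\infty\})\setminus\{k,1/k\}$ onto $\ol D$. Its inverse $\zeta(z)$ is continuous, tends to $k$ as $x\to\infty$, and tends to $1/k$ as $y\to\infty$.

\medskip
\textit{3. Definition of $U$.} On $\ol D$, put $U(z):=\Im\int_b^zg(\zeta(w))\,dw$. Then $U$ is harmonic in $D$, with $U_x=\Im g$ and $U_y=\Re g$. By \eqref{eq.boundary}, $U=0$ on $[b,\infty)$, $\nabla U=(0,y)=\nabla Q_1$ on the right arc, and $\nabla U=(x,y)=\nabla Q_0$ on the left arc. Thus $U-Q_1$ and $U-Q_0$ are constant on the respective arcs. We show that both constants vanish.

As $x\to\infty$,
\[
U(x+iY(x))=\int_0^{Y(x)}U_y\,dy\to c^2=Q_1(x+ic),
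\]
so $U=Q_1$ on the right arc. For large $y$, the horizontal segment in $D$ at height $y$ that crosses the strip $t/2\le x\le t$ has endpoints $x_-+iy$ and $x_++iy$ on the two arcs. Here $x_-\to t/2$ and $x_+\to t$ as $y\to\infty$. On the segment, $U_x=\Re p-x=t-x+o(1)$. Therefore
\[
U(x_++iy)-U(x_-+iy)\to\frac{t^2}8,\qquad
Q_1(x_++iy)-Q_0(x_-+iy)=\frac{a+c^2-x_-^2}{2}\to\frac{t^2}8.
\]
Hence $U=Q_0$ on the left arc.

In the rest of the closed first quadrant, put $U:=Q_0$ where $x<t/2$ and $U:=Q_1$ where $x>t$. Extend $U$ evenly in $x$ and $y$. Since $U_y=0$ on $[0,b]$, the resulting function is $C^1$ outside the two rays $\{|x|\ge b,\,y=0\}$. Its Laplacian equals $0$, $1$ or $2$ on the different pieces. Across the rays, $U$ is continuous and $U_y$ jumps upwards by $2g\ge0$. By Green's formula, $\Delta U\ge0$ in the sense of distributions, so $U$ is subharmonic.

\medskip
\textit{4. Proof of (i) and (ii).} We claim that in the first quadrant
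\begin{align}
0\le U_x\le x\qquad\text{and}\qquad U_y\ge y.
\label{eq.gradient}
\end{align}
This is clear outside $D$. In $D$ we have $U_x=\Im g>0$ and, by \eqref{eq.xy}, $U_y-y=-\Im p>0$ and $x-U_x=\Re p-2\Im g$. The last function is harmonic and bounded below in the upper half-plane, and it is invariant under $\zeta\mapsto-\ol\zeta$. By \eqref{eq.boundary}, it equals $x>0$ on $(0,k)\cup(k,1/k)$ and $0$ on $(1/k,\infty)$. The extended maximum principle shows that it is non-negative, which proves \eqref{eq.gradient}.

For real $x\in(1/2,b)$ we have $\zeta(x)=i\sigma$ with $\sigma>0$. Since $p(i\sigma)\ge b$, we get $U_x=p(i\sigma)-x\ge b-x$. Hence $U(x)\le-(b-x)^2/2$ on $[1/2,b]$, and this interval contains $[b/\sqrt2,b]$ by Lemma \ref{lem.system}. By \eqref{eq.gradient}, $U<0$ on $(-b,b)$. In particular, $a=-2U(0)>0$. Also by \eqref{eq.gradient}, $U$ is $b$-Lipschitz on $\Rb$ and $U(z)\ge U(x)$. This completes (ii).

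By \eqref{eq.gradient}, $U-Q_0$ is non-increasing in $x\ge0$. It vanishes at $x=0$, so $U\le Q_0$. Moreover, $U$ is non-decreasing in $x\ge0$. Its limit as $x\to\infty$ is $Q_1$ for $y>c$ and $cy\le Q_1$ for $0\le y\le c$, so $U\le Q_1$. For $y\ge x\ge0$ we have $U\le Q_0\le y^2$. In the sector $0<y<x$, the function $U-xy$ is subharmonic, at most $|z|^2/2$, and non-positive on the boundary. The sector has opening $\pi/4$, so the Phragm\'en--Lindel\"of theorem allows any growth order below $4$ and gives $U\le xy$. This proves (i).

\medskip
\textit{5. Proof of (iii).} Let $\Omega$ be the union of $D$, its reflection in the real axis, and $(1/2,b)$. At every point outside $\Omega\cup(-\Omega)$, the function $U$ coincides with one of the assumed upper bounds for $u$. Hence $u\le U$ there. By \eqref{eq.gradient}, $U(z)\ge U(iy)=(y^2-a)/2$. It follows that $u-U\le b^2/2$ for $|x|\le b$ and $u-U\le(a+c^2)/2$ for $|x|\ge b$. On $\pm\Omega$, the function $u-U$ is thus subharmonic and bounded above. The extended maximum principle gives $u\le U$.\qed

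\subsection{Proof of Proposition \ref{prop.Lambda}}

Put $\gamma_k:=2b_k^2/t_k^2\in(0,2)$ and $\lambda_k:=2a_k/t_k^2\in(0,1)$. The critical triple with parameter $k$ and $a=1$ has $b^2=\gamma_k/\lambda_k$ and $c^2=1/\lambda_k-1$. Let $U^{(k)}$ be the corresponding function. If $\lambda_k\ge\lambda_l$, then $U^{(k)}$ satisfies the conditions of Proposition \ref{prop.obstacle}(iii) for the parameter $l$. Hence $U^{(k)}\le U^{(l)}$, and a comparison of the real zeros gives
\[
\lambda_k\ge\lambda_l\quad\Longrightarrow\quad\gamma_k/\lambda_k\ge\gamma_l/\lambda_l.
\]
Thus $\lambda_k=\lambda_l$ implies $\gamma_k=\gamma_l$, and $\lambda_k>\lambda_l$ implies $\gamma_k>\gamma_l$. So $\Lambda$ is well defined and strictly increasing, and $\Lambda(\gamma)/\gamma$ is non-increasing.

Let $k\to0$. Since $H_k\le H_1$ is bounded on $[0,k]$, inserting the equations \eqref{eq.system} into each other gives $H_k(v)=1+O(k^6)$ and $G_k(v)=(kv/\pi)(1+O(k^4))$ on $[0,k]$. Therefore
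\[
2-\gamma_k\sim\frac{8k^2}{\pi^2},\qquad 1-\lambda_k\sim\frac{2k^4}{\pi^2}\sim\frac{\pi^2}{32}(2-\gamma_k)^2.
\]

Let $k\to1$ and return to the normalization $r=1$. Because of $H_k\ge1$, we have $c_k\ge\pi^{-1}\operatorname{artanh}(k^2)$, and so $t_k^2>2c_k^2\to\infty$. The graph of $U_x$ over $[1/2,b_k]$ is the curve
\[
\sigma\mapsto\big(p(i\sigma)-\Im g(i\sigma),\ \Im g(i\sigma)\big),\qquad\sigma\in[0,\infty].
\]
Both $p(i\sigma)$ and $\Im g(i\sigma)=\frac1\pi\int_0^k\sigma H_k(w)(1+\sigma^2w^2)^{-1}dw$ are continuous on $[0,\infty]$ and monotone in $k$. By \eqref{eq.k1} and Dini's theorem, the curve converges uniformly to the circular arc $2^{-1/2}(\cos\alpha,\sin\alpha)$, $0\le\alpha\le\pi/4$. Since $U_x=x$ on $[0,1/2]$,
\[
\frac{a_k}2=\int_0^{b_k}U_x\,dx\ \to\ \frac18+\int_{1/2}^{1/\sqrt2}\sqrt{1/2-x^2}\,dx=\frac\pi{16}.
\]
Thus $(\gamma_k,\lambda_k)\to(0,0)$ and $\lambda_k/\gamma_k=a_k/b_k^2\to\pi/4$.

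By continuity in $k$, the function $\Lambda$ maps $(0,2)$ onto $(0,1)$. Being monotone and onto, it is continuous. The two expansions have been shown above. The second one gives $\Lambda(\gamma)>\gamma/2$ near $2$, and the last claim follows from the monotonicity of $\Lambda(\gamma)/\gamma$.\qed

\subsection{Proof of Theorem \ref{thm.univariate}}

\begin{proof}[Proof of (i)]
We may assume that $|m(x)-x|\le b$ on $\Rb$. Since $m(0)=0$, the function $h(z):=m(z)/z$ is entire. By \eqref{eq.growth} with $\mu=0$,
\[
|h(z)|^2\le e^{-a}\,\frac{e^{|z|^2}-1}{|z|^2}\le e^{2Q_0(z)}.
\]
For $|x|\ge b\ge1$ we have $|h(x)|\le2$, and \eqref{eq.growth} with $\mu=x$ gives $|h(z)|\le2+e^{Q_1(z)}\le3e^{Q_1(z)}$. Proposition \ref{prop.obstacle}(iii) applied to $\log(|h|/3)$ yields $|h|\le3e^U$. For large $b$, the point $x:=b-\sqrt{2\log b}$ lies in $[b/\sqrt2,b]$, so that $U(x)\le-\log b$. Hence $|m(x)|\le3$ and $|\Bias_x(\delta)|\ge x-3$.
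\end{proof}

For (ii) we need the one-dimensional case of \cite[Theorem 4.4.2]{Hormander}. If $\psi$ is subharmonic on $\Cb$ and $\int_\Cb|f|^2e^{-\psi}<\infty$, then $\partial v/\partial\ol z=f$ has a locally square integrable solution with
\begin{align}
\int_\Cb|v|^2e^{-\psi}(1+|z|^2)^{-2}\le\int_\Cb|f|^2e^{-\psi}.
\label{eq.hormander}
\end{align}
The first step below is the standard use of a singular weight to prescribe one value of an entire function, see \cite[Section 4.4]{Hormander}.

\begin{proof}[Proof of (ii)]
It suffices to prove the claim with the bias bound $b+K\sqrt{\log b}$. Indeed, we can then apply this version to $(r^2a,rb,rc)$ with $r=1-K\sqrt{\log b}/b$. Because of $a\le b^2$, this changes $a$ by at most $2Kb\sqrt{\log b}$.

Set $N:=\lceil12\log b\rceil$, $\eta:=\sqrt N/b$, $\varphi:=(1-\eta)U$ and $R(z):=b+|z|$. We take $b_*$ so large that $\eta\le1/2$ and $N\ge13$.

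\medskip
\textit{1. An entire function with prescribed growth.} Let $0\le\chi\le1$ be smooth, equal to one for $|z-b|\le1/(2b)$, zero for $|z-b|\ge1/b$, and such that $|\nabla\chi|\le Kb$. On its support, $\varphi\ge-1$ by Proposition \ref{prop.obstacle}(ii). Apply \eqref{eq.hormander} with $f=\partial\chi/\partial\ol z$ and $\psi=\varphi+2\log|z-b|$. The right-hand side is at most $Kb^2$. The solution $v$ is holomorphic near $b$, and it vanishes at $b$ because $|z-b|^{-2}$ is not integrable. Thus $h:=\chi-v$ is entire, $h(b)=1$, and
\[
\int_\Cb|h|^2e^{-\varphi}R^{-6}\le Kb^2.
\]
On the disc with center $z$ and radius $1/R(z)$, the majorant $M$ from Proposition \ref{prop.obstacle}(i) varies by at most $K$. The sub-mean value inequality on this disc gives
\[
|h(z)|^2\le KR(z)^{10}e^{(1-\eta)M(z)}.
\]

\textit{2. Localization near $b$.} With $\sinc w=\sin(w)/w$, define
\[
\rho(z):=h(z)\,\ol{h(\ol z)}\,\sinc^{2N}\Big(\frac{z-b}{\sqrt N}\Big),\qquad d(z):=\max\Big\{1,\frac{|z-b|}{\sqrt N}\Big\}.
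\]
The function $\rho$ is entire and non-negative on $\Rb$, and $\rho(b)=1$. Using $|\sinc w|\le e^{|\Im w|}\min\{1,1/|w|\}$ and $R\le3bd$, we find
\begin{align}
|\rho(z)|\le Kb^{10}d(z)^{10-2N}\exp\big((1-\eta)M(z)+2\sqrt N|y|\big).
\label{eq.rho}
\end{align}
Since $M\le|y|(|x|+|y|)$, this shows that $|\rho|\le Kb^{10}$ for $|z-b|\le1/b$. By Cauchy's estimate, $|\rho'|\le Kb^{11}$ for $|z-b|\le1/(2b)$. Hence $\rho\ge1/2$ on an interval of length $b^{-11}/K$ around $b$, and
\[
I:=\int_\Rb|x|\rho(x)\,dx\ge b^{-10}/K.
\]
On the real axis $M\le0$. So \eqref{eq.rho} also shows that $I<\infty$ and
\[
\int_{|x-b|\ge e\sqrt N}x^2\rho(x)\,dx\le Kb^{12}\sqrt N\int_e^\infty u^{12-2N}du\le Kb^{12}e^{-2N}\le Kb^{-12}.
\]
Together, these bounds give
\begin{align}
\frac1I\int_\Rb x^2\rho(x)\,dx\le b+e\sqrt N+K\le b+K\sqrt{\log b}.
\label{eq.moment}
\end{align}

\textit{3. The mean function.} Let $m$ be the odd entire function with $m(0)=m'(0)=0$ and
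\[
m''(z)=\frac{z\,(\rho(z)+\rho(-z))}{I}.
\]
Then $m''$ is a probability density on $(0,\infty)$. Hence $0\le m'\le1$ on $\Rb$, and for $\mu\ge0$,
\[
0\le\mu-m(\mu)=\int_0^\infty\min\{\mu,x\}\,m''(x)\,dx\le\frac1I\int_\Rb x^2\rho(x)\,dx.
\]
By \eqref{eq.moment}, this is the required bound on the bias.

For the variance, combine \eqref{eq.rho} with $4\sqrt N|y|\le\eta y^2/2+8b\sqrt N$ to obtain
\[
|m''(z)|^2\le Kb^{42}e^{8b\sqrt N}\exp\big(2(1-\eta)M(z)+\eta y^2/2\big).
\]
The inequalities $M\le Q_0$ and $M\le Q_1$ now give, respectively,
\begin{align*}
\int_\Cb|m''|^2e^{-|z|^2}&\le Kb^{42}e^{8b\sqrt N}e^{-(1-\eta)a}\int_\Cb e^{-\eta|z|^2/2},\\
\int_\Cb|m''|^2e^{-|z-\mu|^2}&\le Kb^{42}e^{8b\sqrt N}e^{c^2}\int_\Cb e^{-(x-\mu)^2-\eta y^2/2}.
\end{align*}
Both integrals on the right are at most $K/\eta\le Kb$, and $\eta a\le b\sqrt N$. By Lemma \ref{lem.fock}, $m$ is the mean function of an estimator $\delta$, which is odd because $m$ is. The variance bounds follow from \eqref{eq.varub}, $m'(0)=0$ and $|m'|\le1$.
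\end{proof}

\section{Proofs for Section \ref{sec.sparse}}

\begin{proof}[Proof of Proposition \ref{prop.reduction}]
Write $R_\mu(\delta):=\Bias_\mu(\delta)^2+\omega\Var_\mu(\delta)$ and $C:=(B^2+\omega V)/s$. Let $\mathcal D$ be the set of odd $\delta\in L^2(P_0)$ with $E_0[\delta^2]\le V/(n-s+1)$. This set is convex and weakly compact.

\medskip
\textit{1. A fixed prior.} We show that for every finitely supported probability measure $\nu$ on $\Rb$ there is a $\delta\in\mathcal D$ with $\int R_\mu(\delta)\,d\nu(\mu)\le C$. For odd $\delta$ we have $R_{-\mu}(\delta)=R_\mu(\delta)$, so we may assume that $\nu$ is symmetric.

Let $w_i$ be the $i$-th column of $W$ and $e_i$ the $i$-th unit vector. For $\vartheta\in\Theta(s-1)$ with $\vartheta_i=0$, define
\[
\delta_{i,\vartheta}(u):=E\big[\wh\theta_i\big(W\vartheta+uw_i+(I-w_iw_i^\top)\eps\big)\big].
\]
Under the parameter $\theta=\vartheta+\mu e_i\in\Theta(s)$, the variable $T:=\mu+w_i^\top\eps\sim\Nc(\mu,1)$ is independent of $(I-w_iw_i^\top)\eps$. Thus $\delta_{i,\vartheta}(T)=E_\theta[\wh\theta_i\,|\,T]$, and therefore
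\begin{align}
E_\mu[\delta_{i,\vartheta}]=E_\theta[\wh\theta_i],\qquad\Var_\mu(\delta_{i,\vartheta})\le\Var_\theta(\wh\theta_i).
\label{eq.RB}
\end{align}

Draw $i$ uniformly from $\{1,\dots,n\}$ and then a uniform subset $J$ of $s-1$ of the other indices. Let $\vartheta$ have independent entries with law $\nu$ on $J$ and zero entries elsewhere. Let $\ol\delta$ be the average of $\delta_{i,\vartheta}$ over these finitely many choices.

Given $(J,\vartheta)$, the index $i$ is uniform on the $n-s+1$ indices outside $J$. Convexity of the variance and \eqref{eq.RB} with $\mu=0$ give $\Var_0(\ol\delta)\le V/(n-s+1)$. Next, draw $\mu\sim\nu$ independently and put $\theta=\vartheta+\mu e_i$. Given $(J\cup\{i\},\theta)$, the index $i$ is uniform on the $s$ elements of $J\cup\{i\}$. Convexity of $R_\mu$ and \eqref{eq.RB} give $\int R_\mu(\ol\delta)\,d\nu(\mu)\le C$. By symmetry of $\nu$, both bounds also hold for $u\mapsto-\ol\delta(-u)$. By convexity, they hold for the odd part of $\ol\delta$.

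\medskip
\textit{2. All parameters at once.} Let $R_{\mu,\ell}$ be defined as $R_\mu$, with the variance replaced by the first $\ell$ terms of the series \eqref{eq.series}. By Lemma \ref{lem.fock}, $R_{\mu,\ell}$ is finite, convex and weakly continuous on $\mathcal D$. For any $\ell$ and any finite set $\mathcal M\subset\Rb$, the minimax theorem \cite{Sion} and the first step give
\[
\min_{\delta\in\mathcal D}\max_{\mu\in\mathcal M}R_{\mu,\ell}(\delta)=\max_{\nu}\min_{\delta\in\mathcal D}\int R_{\mu,\ell}(\delta)\,d\nu(\mu)\le C,
\]
where $\nu$ ranges over the probability measures on $\mathcal M$. The weakly closed sets $\{\delta\in\mathcal D:R_{\mu,\ell}(\delta)\le C\}$ thus have the finite intersection property. By compactness they have a common element $\delta$, and this element satisfies $\sup_\mu R_\mu(\delta)\le C$.

\medskip
\textit{3. The bound $V\ge s$.} The estimator $\delta$ has bounded bias, so $\sup_\mu m'(\mu)\ge1$. By \eqref{eq.series}, $\sup_\mu\Var_\mu(\delta)\ge1$. Hence $\omega\le(B^2+\omega V)/s$, and the claim follows as $\omega\to\infty$.
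\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $L:=\log(n/s)$ and $\tau:=\sqrt{\gamma L}$. The bound $V_{n,s}(\gamma)\ge s$ is contained in Proposition \ref{prop.reduction}. The estimator $X$ shows that $V_{n,s}(\gamma)\le n$.

\medskip
\textit{The case $\gamma\ge2$.} Consider soft thresholding at $T=\sqrt{2L}$. In each coordinate, the absolute bias is at most $T$, and the bias vanishes if $\theta_i=0$. The variance of each coordinate is at most one, because the thresholding function is $1$-Lipschitz. If $\theta_i=0$, it equals
\[
\sqrt{\frac2\pi}\int_0^\infty u^2e^{-(u+T)^2/2}\,du\le\sqrt{\frac2\pi}\,\frac{2e^{-T^2/2}}{T^3}\le\frac sn\,L^{-3/2}.
\]
Hence $s\le V_{n,s}(\gamma)\le\min\{n,s(1+L^{-3/2})\}\le es$. As $A=L$, this implies \eqref{eq.main}.

From now on let $\gamma<2$. Then $\tau^2/2\le A\le\tau^2$ and $\tau^2<2L$. The right-hand side of \eqref{eq.main} is of the order $(1+\tau)\sqrt{\log(2+\tau)}$.

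\medskip
\textit{Upper bound.} For $\tau<b_*$, the bound $V_{n,s}(\gamma)\le n$ suffices. Otherwise, let $\delta$ be the estimator of Theorem \ref{thm.univariate}(ii) for the triple $(A,\tau,\sqrt{L-A})$, which is critical by \eqref{eq.critical}. Put $\wh\theta_i:=\delta(X_i)$. Since $\delta$ is unbiased at zero, $B^2(\wh\theta)\le s\tau^2$. Moreover,
\[
V(\wh\theta)\le\big(ne^{-A}+se^{L-A}\big)e^{K\tau\sqrt{\log\tau}}=2ne^{-A+K\tau\sqrt{\log\tau}}.
\]

\textit{Lower bound.} Let $B^2(\wh\theta)\le s\tau^2$ and $V:=V(\wh\theta)<\infty$. Because of $V\ge s$, we may assume that $s\le n/2$. Define $a\in\Rb$ and $c>0$ by
\[
e^{-a}=\frac{2V}{n},\qquad e^{c^2}=\frac{(\tau^2+1)V}{s}.
\]
We have to show that $a\le A+K(1+\tau)\sqrt{\log(2+\tau)}$, and may therefore assume that $a>b_*^2$. Let $(a,b,c)$ be the corresponding critical triple, so that $b\ge\sqrt a>b_*$.

Proposition \ref{prop.reduction} with $\omega=s/V$ provides an odd $\delta$ with $\Var_0(\delta)\le e^{-a}$, $\sup_\mu\Var_\mu(\delta)\le e^{c^2}$ and $\sup_\mu\Bias_\mu(\delta)^2\le\tau^2+1$. Theorem \ref{thm.univariate}(i) yields
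\[
b-\sqrt{2\log b}\le\tau+4.
\]
If $\tau\le2$, then $a\le b^2\le K$ and we are done. If $\tau>2$, we obtain for $r:=1+K\sqrt{\log\tau}/\tau$ that
\[
b^2\le r\tau^2\qquad\text{and}\qquad a+c^2=L+\log\frac{\tau^2+1}2\le rL,
\]
where the last step uses $L>\tau^2/2$. By Proposition \ref{prop.Lambda}, the function $(u,\ell)\mapsto\ell\Lambda(u/\ell)$ is non-decreasing in both arguments. So \eqref{eq.critical} gives
\[
a\le rL\,\Lambda(\tau^2/L)=rA\le A+K\tau\sqrt{\log\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.minimax}]
Suppose that $B^2(\wh\theta)\le\gamma s\log(n/s)$ along a subsequence, for some fixed $\gamma<2$. Theorem \ref{thm.main} then gives $V(\wh\theta)\ge s(n/s)^{1-\Lambda(\gamma)-o(1)}$. Since $\Lambda(\gamma)<1$, this contradicts the assumption on the risk. The bias is finite, so $V(\wh\theta)\ge s$. The bounds for soft thresholding were obtained in the previous proof.
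\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.bias}]
Let $A_n:=\log(n/v)\to\infty$ and $\gamma_n:=\Lambda^{-1}(A_n/\log(n/s))\in(0,2)$. Fix $\kappa\in(0,1)$. The function $\Lambda$ is continuous and strictly increasing on $(0,2]$, and $\Lambda(\gamma)\sim\pi\gamma/4$ at zero. Hence
\[
q:=\sup_{0<\gamma\le2}\frac{\Lambda(\kappa\gamma)}{\Lambda(\gamma)}<1.
\]
By \eqref{eq.main}, $\log(n/V_{n,s}(\kappa\gamma_n))\le(q+o(1))A_n$. Thus $V_{n,s}(\kappa\gamma_n)>v$ for large $n$. If $\gamma_n/\kappa\le2$, then \eqref{eq.main} also gives $\log(n/V_{n,s}(\gamma_n/\kappa))\ge(1/q-o(1))A_n$. If $\gamma_n/\kappa>2$, then $V_{n,s}(\gamma_n/\kappa)\le(1+o(1))s$. In both cases, $V_{n,s}(\gamma_n/\kappa)<v$ for large $n$. The infimum in the corollary therefore lies eventually between $\kappa\gamma_ns\log(n/s)$ and $\kappa^{-1}\gamma_ns\log(n/s)$. Let $\kappa\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.regression}]
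The lower bounds in the proof of Theorem \ref{thm.main} use the model only through Proposition \ref{prop.reduction}. They therefore apply in dimension $p$ with $W=X/\sqrt n$, $\theta=\sqrt n\,\beta$ and $\wh\theta=\sqrt n\,\wh\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bargmann} {\sc Bargmann, V.} On a Hilbert space of analytic functions and an associated integral transform, Part I. {\em Comm. Pure Appl. Math. 14} (1961), 187--214.

\bibitem{Bellec} {\sc Bellec, P. C.} The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.

\bibitem{Bickel} {\sc Bickel, P. J.} Minimax estimation of the mean of a normal distribution subject to doing well at a point. In {\em Recent Advances in Statistics}. Academic Press, 1983, pp.~511--528.

\bibitem{DSH} {\sc Derumigny, A., and Schmidt-Hieber, J.} On lower bounds for the bias-variance trade-off. {\em Ann. Statist. 51} (2023), 1510--1533. arXiv:2006.00278.

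\bibitem{DJ} {\sc Donoho, D. L., and Johnstone, I. M.} Minimax risk over $\ell_p$-balls for $\ell_q$-error. {\em Probab. Theory Related Fields 99} (1994), 277--303.

\bibitem{DJHS} {\sc Donoho, D. L., Johnstone, I. M., Hoch, J. C., and Stern, A. S.} Maximum entropy and the nearly black object. {\em J. Roy. Statist. Soc. Ser. B 54} (1992), 41--81.

\bibitem{Hormander} {\sc H\"ormander, L.} {\em An Introduction to Complex Analysis in Several Variables}, third ed. North-Holland, 1990.

\bibitem{Jung} {\sc Jung, A., Schmutzhard, S., Hlawatsch, F., Ben-Haim, Z., and Eldar, Y. C.} Minimum variance estimation of a sparse vector within the linear Gaussian model: an RKHS approach. {\em IEEE Trans. Inform. Theory 60} (2014). arXiv:1304.3886.

\bibitem{LM} {\sc Laurent, B., and Massart, P.} Adaptive estimation of a quadratic functional by model selection. {\em Ann. Statist. 28} (2000), 1302--1338.

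\bibitem{Low} {\sc Low, M. G.} Bias-variance tradeoffs in functional estimation problems. {\em Ann. Statist. 23} (1995), 824--835.

\bibitem{PK} {\sc Polubarinova-Kochina, P. Ya.} {\em Theory of Ground Water Movement}. Princeton University Press, 1962.

\bibitem{PW} {\sc Polyanskiy, Y., and Wu, Y.} Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

\bibitem{Ransford} {\sc Ransford, T.} {\em Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{Sion} {\sc Sion, M.} On general minimax theorems. {\em Pacific J. Math. 8} (1958), 171--176.

\end{thebibliography}

\end{document}
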